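\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\bbr}{\mathbb R}
\newcommand{\bbt}{\mathbb T}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bF}{\mathbf F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\div}{\operatorname{div}}

\title[Failure of the vanishing dissipation limit to planar shocks]
{Failure of the vanishing dissipation limit to planar shock waves for the three-dimensional Navier-Stokes-Fourier equations with temperature-dependent viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that vanishing dissipation does not select planar shocks of the three-dimensional compressible Euler equations when the viscosity is a power $\theta^\omega$, $0<\omega\le1$, of the temperature and the heat conductivity is zero or vanishes sufficiently fast. For every Lax shock of a polytropic gas, however weak, we construct classical solutions of the unforced Navier-Stokes-Fourier equations whose initial density, velocity and pressure converge strongly to the shock data and whose viscosity tends to zero uniformly, but whose density fails to converge strongly at every positive time. Their entropy production tends to any prescribed nonnegative value below the Rankine-Hugoniot one, including zero. If the specific heat of the gas changes at very high temperatures, even the weak limit can fail to solve the Euler equations. The cause is a family of thin hot layers perpendicular to the shock, which have negligible initial volume and absorb the heat released in the front. No spectral stability of a viscous profile is assumed.
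\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the compressible Navier-Stokes-Fourier equations on $\Omega=\bbr\times\bbt^2$, $\bbt=\bbr/\mathbb Z$:
\begin{equation}\label{NS}
\begin{cases}
\rho_t+\div(\rho\bv)=0,\\
(\rho\bv)_t+\div(\rho\bv\otimes\bv)+\nabla p=\div\mathbb S,\\
(\rho E)_t+\div(\rho E\bv+p\bv)=\div(\mathbb S\bv)+\kappa\div(k(\theta)\nabla\theta).
\end{cases}
\end{equation}
Here $\rho$, $\bv$, $\theta$ are the density, velocity and temperature, and $E=e+\frac12|\bv|^2$. The pressure, internal energy and entropy are
\[
p=R\rho\theta,\qquad e=\int_0^\theta c_v(\theta')\,d\theta',\qquad S=\int_1^\theta\frac{c_v(\theta')}{\theta'}\,d\theta'-R\ln\rho .
\]
The specific heat $c_v$ is smooth, positive, and constant for small and for large $\theta$. Put $\Gamma(\theta)=1+R/c_v(\theta)$, and let $\gamma$ be its value for small $\theta$. The gas is polytropic if $\Gamma\equiv\gamma$. The viscous stress is
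\begin{equation}\label{visc}
\mathbb S=\eps\big(2\mu(\theta)\mathbb D(\bv)+\lambda(\theta)\div\bv\,\mathbb I\big),\qquad \mu=\bar\mu\theta^\omega,\quad\lambda=\bar\lambda\theta^\omega,
\end{equation}
where $\mathbb D(\bv)$ is the symmetric gradient and
\begin{equation}\label{phys}
\bar\mu>0,\qquad 2\bar\mu+3\bar\lambda\ge0,\qquad 0<\omega\le1 .
\end{equation}
This covers the Chapman-Enskog viscosities from hard spheres ($\omega=\frac12$) to Maxwell molecules ($\omega=1$), with or without bulk viscosity. The function $k$ is smooth and positive, and $\eps>0$, $\kappa\ge0$ are the vanishing parameters.

The entropy inequality does not single out a solution of the multi-dimensional Euler equations with planar shock data \cite{CDK,KKMM}, whereas it does for planar rarefaction data \cite{FKV}. Li, Wang and Wang \cite{LWW} pointed to the vanishing dissipation limit as an alternative selection criterion. They justified this limit for planar rarefaction waves, with constant coefficients, and left the planar shock and contact discontinuity as open problems. Kang, Vasseur and Wang \cite{KVW} proved that a contact discontinuity without shear is selected, for a pressure law with an elastic part, when $\omega=1$ and $\kappa$ is sent to zero before $\eps$; see also \cite{FLV}.

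For weak shocks of one-dimensional barotropic flow, Kang and Vasseur \cite{KV} proved stability and uniqueness among inviscid limits under perturbations measured in relative entropy. The multi-dimensional results need much more of the data. Gu\`es, M\'etivier, Williams and Zumbrun \cite{GMWZ} constructed convergent families under an Evans function condition. Chen, Cheng, Vasseur and Wang \cite{CCVW} proved that weak planar barotropic shocks are selected among weak solutions whose data are exponentially close to planar ones. Yujie Wang \cite{W} obtained convergence of the solutions and of their entropy production for weak shocks of the full system, with constant coefficients and perturbations that are small at the viscous scale. A selection criterion for the Euler equations, however, should not depend on how the data are approximated. This leads to the question: \emph{if the data converge strongly to a planar shock, do the solutions converge to it?}

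We show that the answer is negative for every shock, under \eqref{visc}--\eqref{phys}, when $\kappa=0$ or $\kappa$ vanishes sufficiently fast.

To describe the shocks, write $\tau=1/\rho$ and $U=(\rho,\bv,p)$. Fix a state $U_+=(\rho_+,u_+\mathbf e_1,p_+)$ and a mass flux $j>0$ with
\begin{equation}\label{super}
j^2>\gamma p_+/\tau_+ ,
\end{equation}
and set $\Lambda=u_++j\tau_+$. Given $U_-=(\rho_-,u_-\mathbf e_1,p_-)$, let $U^S(t,x)=U_\pm$ for $\pm(x_1-\Lambda t)>0$. Then $U^S$ is a weak solution of the Euler equations if and only if
\begin{gather}
u_--u_+=j(\tau_+-\tau_-),\qquad p_--p_+=j^2(\tau_+-\tau_-),\label{RH1}\\
e_--e_+=\tfrac12(p_-+p_+)(\tau_+-\tau_-).\label{RH2}
\end{gather}
For a polytropic gas these equations have exactly one solution $U_-\ne U_+$. It satisfies $\tau_-<\tau_+$ and $S_->S_+$, and up to the symmetries of the equations every planar Lax shock arises in this way. The shock produces entropy at the rate $j(S_--S_+)$. By time $t$, the gas that has crossed it fills the slab
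\[
\Omega_t=\{x\in\Omega:\ u_-t<x_1<\Lambda t\}.
\]
The entropy production density of a solution of \eqref{NS} is
\[
\mathcal E=\frac{\mathbb S:\nabla\bv}{\theta}+\kappa\frac{k(\theta)|\nabla\theta|^2}{\theta^2}.
\]

\begin{theorem}\label{thm1}
Let the gas be polytropic, let $U^S$ be a Lax shock of arbitrary strength, and let $T>0$. Choose any $S_*\in[S_+,S_-)$ and put
\[
\chi=1-\exp\Big(-\frac{\gamma-1}{\gamma R}(S_--S_*)\Big)\in(0,1).
\]
There are $\eps_0>0$ and a positive function $\kappa_*(\eps)$ such that, for $0<\eps\le\eps_0$ and $0\le\kappa\le\kappa_*(\eps)$, system \eqref{NS} has a classical solution on $[0,T]\times\Omega$ which tends to $U_\pm$ as $x_1\to\pm\infty$ and satisfies
\begin{equation}\label{logb}
|\ln\eps|^{-1}\le\rho,\ \theta\le|\ln\eps| .
\end{equation}
As $\eps\to0$ the following hold, uniformly in $\kappa$, for all $2\le q<\infty$.
\begin{enumerate}
\item[(i)] At $t=0$, the difference between $(\rho,\bv,p,\rho S)$ and its value on $U^S$ tends to zero in $L^q(\Omega)$.
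\item[(ii)] For every $t\in(0,T]$, $(\bv-\bv^S,p-p^S)(t)\to0$ in $L^q(\Omega)$ and $(\rho-\rho^S)(t)\to0$ in $L^q(\Omega\setminus\Omega_t)$. For every bounded continuous function $\Psi$,
\[
\Psi(\rho(t))\overset{*}{\rightharpoonup}\chi\Psi(0)+(1-\chi)\Psi\Big(\frac{\rho_-}{1-\chi}\Big)\quad\text{in }L^\infty(\Omega_t).
\]
Moreover,
\begin{equation}\label{gap}
\|(\rho-\rho^S)(t)\|_{L^2(\Omega_t)}^2\to\frac{\chi}{1-\chi}\,\rho_-jt>0 .
\end{equation}
\item[(iii)] $\int_0^T\!\int_\Omega\mathcal E\,dx\,dt\to j(S_*-S_+)T$. In particular, for $S_*=S_+$ no entropy is produced in the limit.
\end{enumerate}
\end{theorem}

Thus a single Riemann datum has a continuum of vanishing dissipation limits. Behind the front, almost all of the mass has entropy $S_*$ instead of $S_-$, and the missing energy is held by an almost massless gas that fills the fraction $\chi$ of the volume. Since this gas has the same adiabatic exponent, $\rho$ still converges weakly to $\rho^S$. That is special to polytropic gases.

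\begin{theorem}\label{thm2}
Let $U_+$ and $j$ satisfy \eqref{super}, and let $\gamma_\infty>1$, $\gamma_\infty\ne\gamma$. There is $\theta^*>\theta_+$ with the following property. Suppose that $\Gamma(\theta)=\gamma$ for $\theta\le\theta^*$ and $\Gamma(\theta)=\gamma_\infty$ for large $\theta$. Then there are $\chi\in(0,1)$ and a state $U_-$, with $\theta_-<\theta^*$, which satisfies \eqref{RH1} but not \eqref{RH2}, such that for every $T>0$ the conclusions of Theorem \ref{thm1} hold with $S_*=S_+$. Here the $L^q$ norms are taken over bounded sets, and the state at $x_1=-\infty$ depends on $\eps$ and tends to $U_-$.

In particular, the data converge strongly to Riemann data, and $(\rho,\bv,p)$ converges weakly to a planar discontinuity which is not a weak solution of the Euler equations.
\end{theorem}

\begin{remark}
There is no external force, and by \eqref{logb} the viscosity coefficients are $O(\eps|\ln\eps|)$ everywhere. The proof allows $|\ln\eps|$ to be replaced by any function tending to infinity, and gives solutions of any prescribed finite smoothness. They do not depend on $x_3$, so the results also hold on $\bbr\times\bbt$.
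\end{remark}

\begin{remark}
The method needs both the growth of $\mu$ and a heat conductivity much smaller than $\eps$, and $\kappa_*$ is not explicit. It does not decide the question for constant coefficients or for a fixed ratio $\kappa/\eps$, which is the setting of \cite{LWW,W}. By (i) the initial temperature converges in measure; its convergence in $L^q$ is not claimed.
\end{remark}

The construction places thin hot layers ahead of the shock, perpendicular to it. They occupy a fraction $\alpha\ll1$ of the volume, and their spacing is far below the thickness of the front, so viscosity makes them move with the surrounding gas. Both kinds of gas then undergo the same longitudinal compression, and the heat is released mainly in the more viscous one. The hot layers swell to a volume fraction independent of $\alpha$, while the rest of the gas is compressed almost isentropically.

The main difficulty is that the corresponding travelling wave has the swollen layers behind it at all times, so it is far from the shock data. They must be removed initially. The resulting error has to be controlled for $T/\eps$ viscous time units, near a large profile whose stability is unknown. We invert the linearized operator on a line $\operatorname{Re}z=\eta$ that avoids its spectrum, with $\eta>0$ small, and let this inverse choose the initial data.

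Several ingredients have precedents. The dependence of the partition of entropy on the ratio of viscosities is known for systems with several entropies \cite{BC,BCL}. Multiphase models were derived from one-dimensional oscillatory viscous flows in \cite{Se,BH,BBGL}, where the layers are transverse to the motion. The strong effect of thin upstream disturbances on a shock is familiar from thermal layers \cite{ZMPS} and from Elling's work on the carbuncle \cite{El}, although those mechanisms are inviscid. Section \ref{sec4} adapts the Lyapunov-Perron method and shadowing by exponential dichotomies \cite{Pa}.

Section \ref{sec2} introduces the equations of a layered flow and constructs their shock profile. Section \ref{sec3} deduces the theorems from two propositions, which are proved in Sections \ref{sec4} and \ref{sec5}. The letters $c,C$ denote positive constants. Sobolev norms $H^s$ are taken in time and space together. We set $\eps=1$ except when rescaling in Section \ref{sec3}, and write $\nu=2\mu+\lambda$. By \eqref{phys}, $\mu+\lambda\ge\frac13\mu$ and $\nu\ge\frac43\mu$.

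\section{Construction of the Solution Profile}\label{sec2}

\subsection{The layer system}
Let $a\in\bbr$ be a Lagrangian mass coordinate in the $x_1$-direction. The layers are indexed by $\beta\in[0,1]$ and distributed according to a probability measure $\varpi$, whose mean is denoted by $\av{\cdot}$. Their masses $m(a,\beta)>0$ are given, with $\av m=1$. The unknowns are the common velocity $u(t,a)$ and the volumes and pressures $w(t,a,\beta),p(t,a,\beta)>0$. Put
\[
\tau=\av w,\qquad \xi=\frac{u_a}{\tau},\qquad \theta=\frac{pw}{Rm},
\]
and evaluate $\mu,\lambda,\nu,\Gamma$ at this temperature. A layer whose velocity has divergence $d$ is strained at the rates $\xi$ and $d-\xi$ in the directions $x_1$ and $x_2$. Its normal stress in the direction $x_2$ must equal a quantity $-P(t,a)$ common to all layers. We therefore define $d$, $P$ and the mean longitudinal stress $\sigma$ by
\begin{equation}\label{clos}
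\nu d=p-P+2\mu\xi,\qquad \av{wd}=u_a,\qquad \sigma=\frac1\tau\av{w(-p+2\mu\xi+\lambda d)} .
\end{equation}
The first two equations determine $d$ and $P$ uniquely. The viscous heating is
\begin{equation}\label{Phi}
\Phi=\mu(2\xi-d)^2+(\mu+\lambda)d^2\ge\tfrac23\mu\big(\xi^2+(d-\xi)^2\big).
\end{equation}
The \emph{layer system} is
\begin{equation}\label{LS}
u_t=\sigma_a,\qquad w_t=wd,\qquad p_t=-\Gamma pd+(\Gamma-1)\Phi .
\end{equation}
It implies $\tau_t=u_a$. Its last equation can be replaced by $me_t=w(\Phi-pd)$, or by $m\theta S_t=w\Phi$.

\begin{lemma}\label{lemQ}
For functions $d,\tilde d$ of $\beta$, with $\xi=\av{wd}/\tau$ and $\tilde\xi=\av{w\tilde d}/\tau$, let
\[
Q(d,\tilde d)=\big\langle w\big[\mu(2\xi-d)(2\tilde\xi-\tilde d)+(\mu+\lambda)d\tilde d\big]\big\rangle .
\]
This form is symmetric and positive definite. If \eqref{clos} holds, then
\begin{equation}\label{work}
Q(d,\tilde d)=\av{w(p+\sigma)\tilde d}\quad\text{for all }\tilde d,\qquad\text{and so}\qquad \av{w(\Phi-pd)}=\sigma u_a .
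\end{equation}
Furthermore, $\sigma$ is affine in $u_a$, with $\partial\sigma/\partial u_a\ge\frac23\av{w\mu}/\tau^2$.
\end{lemma}

\begin{proof}
Positivity follows from \eqref{Phi}. By the first equation of \eqref{clos}, the square bracket equals
\[
\tilde d(\nu d-2\mu\xi)+\tilde\xi(4\mu\xi-2\mu d)=\tilde d(p-P)+\tilde\xi(-p+2\mu\xi+\lambda d+P).
\]
Averaging with the weight $w$ cancels $P$ and gives \eqref{work}. With $w,\mu,\lambda$ frozen, \eqref{clos} is linear in $(u_a,p)$. Taking $p=0$ in \eqref{work} gives $(\partial\sigma/\partial u_a)u_a^2=Q(d,d)\ge\frac23\av{w\mu}\xi^2$.
\end{proof}

We call a state with $u_a=0$ and $p\equiv\bar p$ a \emph{rest state}. At such a state $d=\Phi=0$ and $P=-\sigma=\bar p$, whatever $w$, $m$ and $\varpi$ are.

\subsection{The two-phase shock profile}
Let $0<\alpha<\frac12$, and let $\varpi_\alpha$ have mass $1-\alpha$ at $\beta=0$ and mass $\alpha$ at $\beta=1$. The two phases are denoted by subscripts $i=0,1$. Take constant masses
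\[
m_1\in(0,1],\qquad m_0=\frac{1-\alpha m_1}{1-\alpha}\in[1,1+2\alpha].
\]
In this subsection $\Gamma$ is replaced by the constant $\gamma_0=\gamma$ in phase $0$ and by a constant $\gamma_1>1$ in phase $1$. By \eqref{super} we may take $\alpha$ so small that $j^2\tau_+\av{1/\gamma_i}>p_+$. The quantities $V_i=w_ip_i^{1/\gamma_i}$ satisfy
\begin{equation}\label{Veq}
\partial_tV_i=\frac{\gamma_i-1}{\gamma_i}\frac{V_i}{p_i}\Phi_i\ge0 .
\end{equation}
Put $V_i^+=\tau_+p_+^{1/\gamma_i}$.

\begin{lemma}\label{lemTW}
System \eqref{LS} has a solution $(\hat u,\hat w_i,\hat p_i)(y)$, $y=jt-a$, which tends to $(u_+,\tau_+,p_+)$ as $y\to-\infty$ and to a rest state $(u^\flat,w_i^\flat,p^\flat)$ as $y\to+\infty$. The convergence is exponential, with all derivatives. Write $\tau^\flat=\av{w^\flat}$ and $V_i^\flat=V_i(+\infty)$.
\begin{enumerate}
\item[(i)] One has $\tau^\flat<\tau_+$, the state $(\tau^\flat,u^\flat,p^\flat)$ satisfies \eqref{RH1}, and
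\begin{equation}\label{RHmix}
\Big\langle\frac{p^\flat w_i^\flat-p_+\tau_+}{\gamma_i-1}\Big\rangle=\frac12(p^\flat+p_+)(\tau_+-\tau^\flat),\qquad j^2\Big\langle\frac{w_i^\flat}{\gamma_i}\Big\rangle<p^\flat .
\end{equation}
\item[(ii)] There are a constant $\bar\theta$ independent of $\alpha$ and $m_1$, and constants $c_\alpha,C_\alpha$ independent of $m_1$, such that
\[
\hat\theta_0\le\bar\theta,\qquad\hat\theta_1\ge c_\alpha/m_1,\qquad 0\le V_0^\flat-V_0^+\le C_\alpha m_1^\omega .
\]
\item[(iii)] If $\gamma_1=\gamma$, then $(\tau^\flat,u^\flat,p^\flat)$ is the state behind the Lax shock. The value $V_0^\flat$ is continuous in $m_1\in(0,1]$ and equals $\tau_-p_-^{1/\gamma}$ at $m_1=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: the profile equation.} Integration of $\tau_t=u_a$ and $u_t=\sigma_a$ gives
\[
u=u_++j(\tau_+-\tau),\qquad \sigma=\sigma_R(\tau):=-p_+-j^2(\tau_+-\tau).
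\]
By Lemma \ref{lemQ}, the second relation determines $u_a$. The last two equations of \eqref{LS} thus become an autonomous system for $(w_i,p_i)$, and each of its solutions gives a travelling wave. Put $r_i=p_i+\sigma_R(\tau)$, and regard $Q$ as an operator on $\bbr^2$ with the scalar product $(x,\tilde x)=\av{wx\tilde x}$. Then $d=Q^{-1}r$ by \eqref{work}, and in the coordinates $(w,r)$,
\begin{equation}\label{ode}
jw_i'=w_id_i,\qquad jr'=-\mathcal HQ^{-1}r+O(|r|^2),\qquad(\mathcal Hx)_i=\gamma_i\bar px_i-j^2\av{wx},
\end{equation}
where $\bar p=-\sigma_R(\tau)$. The equilibria are the points with $r=0$.

The operator $\mathcal H$ is symmetric and is positive on $\{\av{wx}=0\}$. By the Cauchy-Schwarz inequality it is positive definite if $j^2\av{w_i/\gamma_i}<\bar p$, and has eigenvalues of both signs if $j^2\av{w_i/\gamma_i}>\bar p$. The eigenvalues of $\mathcal HQ^{-1}$ are real and have the same signs as those of $\mathcal H$. Hence the equilibrium $w_i=\tau_+$, $r=0$ has a one-dimensional unstable manifold. On its tangent $(\mathcal Hd,d)<0$, so $\av{wd}\ne0$. We choose the branch on which $\tau<\tau_+$ near $y=-\infty$. Along it $V_i\ge V_i^+$ by \eqref{Veq}, strictly for at least one $i$.

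\emph{Step 2: compactness.} By \eqref{work}, $\av{w_ip_i/(\gamma_i-1)}=e_R(\tau)$ along the orbit, where $e_R$ is the primitive of $\sigma_R$ with $e_R(\tau_+)=p_+\tau_+\av{1/(\gamma_i-1)}$. Define
\[
G(\tau,V)=\min\Big\{\Big\langle\frac{V_i^{\gamma_i}w_i^{1-\gamma_i}}{\gamma_i-1}\Big\rangle:\ w_i>0,\ \av w=\tau\Big\}-e_R(\tau).
\]
The minimum is attained where both pressures equal the number $\pi(\tau,V)$ defined by $\av{V_i\pi^{-1/\gamma_i}}=\tau$. Thus $G(\tau_+,V^+)=0$. Since $G$ is strictly increasing in each $V_i$, we have $G(\tau_+,V(y))>0$. On the other hand, $G(\tau(y),V(y))\le0$ by the definition of $G$. Therefore $\tau<\tau_+$ on the whole orbit.

It follows that $w_i\le\tau_+/\alpha$, $w_0p_0\le C$ and $w_1p_1\le C/\alpha$. Together with $V_i\ge V_i^+$, these bounds confine $(w_i,p_i)$ to a compact subset of $(0,\infty)^4$ independent of $m_1$. The orbit is global, and the temperature bounds in (ii) hold.

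\emph{Step 3: convergence.} The $V_i$ increase to finite limits. By \eqref{Veq}, $\int^\infty|r|^2dy<\infty$, and since $r'$ is bounded, $r\to0$. At any limit point of the orbit, $G(\cdot,V^\flat)$ and its derivative $G_\tau=-\pi-\sigma_R$ both vanish. Let $\tau^\flat$ be the volume of such a point. As $G(\tau_+,V^\flat)>0$, we have $\tau^\flat<\tau_+$, and $G_\tau>0$ somewhere in $(\tau^\flat,\tau_+)$.

Now $\pi$ is the inverse of a convex decreasing function, so it is convex in $\tau$, and $G_\tau$ is concave. Hence $G_{\tau\tau}(\tau^\flat,V^\flat)>0$, and $G_\tau$ has only one zero with this property. The orbit therefore converges. The inequality $G_{\tau\tau}>0$ is the inequality in \eqref{RHmix}. It makes $\mathcal H$ positive definite at the limit, so the convergence is exponential by \eqref{ode}. This proves (i).

\emph{Step 4: the partition of the heat.} We have $(1-\alpha)w_0(d_0-\xi)=-\alpha w_1(d_1-\xi)$. Step 2 and \eqref{Phi} give
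\[
\Phi_0\le C_\alpha\big(\xi^2+(d_1-\xi)^2\big)\le C_\alpha m_1^\omega\Phi_1 .
\]
By \eqref{Veq}, $V_0^\flat-V_0^+\le C_\alpha m_1^\omega(V_1^\flat-V_1^+)$, and (ii) follows.

If $\gamma_1=\gamma$, the equality in \eqref{RHmix} is \eqref{RH2}, which identifies the end state. In particular $\av{V^\flat}=\tau_-p_-^{1/\gamma}$ is independent of $m_1$. The unstable manifold depends continuously on $m_1$, so each $V_i^\flat=\sup_yV_i(y)$ is lower semicontinuous. Their weighted sum is constant, so both are continuous. For $m_1=1$ the set $\{w_0=w_1,\ p_0=p_1\}$ is invariant and contains the unstable direction. The two phases then coincide along the orbit, and (iii) follows.
\end{proof}

\subsection{Choice of the parameters}
Write $U^\flat=(1/\tau^\flat,u^\flat\mathbf e_1,p^\flat)$. The profile produces entropy at the rate
\begin{equation}\label{Pi}
\Pi=\int_\bbr\Big\langle\frac{\hat w\hat\Phi}{\hat\theta}\Big\rangle dy=j\Big\langle m_i\frac{\gamma_iR}{\gamma_i-1}\ln\frac{V_i^\flat}{V_i^+}\Big\rangle .
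\end{equation}

\begin{lemma}\label{lemseq}
In the setting of either theorem there is a sequence of such profiles, solving \eqref{LS} with the true function $\Gamma$, along which $\alpha\to0$ and
\begin{equation}\label{lims}
\begin{gathered}
U^\flat\to U_-,\qquad\frac{\alpha w_1^\flat}{\tau^\flat}\to\chi,\qquad\Pi\to j(S_*-S_+),\\
\frac{m_1}{w_1^\flat}\to0,\qquad\frac{m_0}{w_0^\flat}\to\frac{\rho_-}{1-\chi}.
\end{gathered}
\end{equation}
For Theorem \ref{thm1}, $U^\flat=U_-$. For Theorem \ref{thm2}, these limits define $U_-$ and $\chi$, and they have the properties stated there.
\end{lemma}

\begin{proof}
For Theorem \ref{thm1} take $\gamma_1=\gamma$. The number $V_*=(1-\chi)\tau_-p_-^{1/\gamma}$ lies in $[V_0^+,\tau_-p_-^{1/\gamma})$. By Lemma \ref{lemTW}(ii) and (iii), for each $\alpha$ there is $m_1$ with $|V_0^\flat-V_*|\le\alpha$. Then $w_0^\flat\to(1-\chi)\tau_-$ as $\alpha\to0$.

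For Theorem \ref{thm2} take $\gamma_1=\gamma_\infty$, and let $\theta^*$ exceed both $\bar\theta$ and $(p_++j^2\tau_+)\tau_+/R$. Choose $m_1$ so small that $V_0^\flat-V_0^+\le\alpha$ and $\Gamma=\gamma_\infty$ on $[c_\alpha/m_1,\infty)$. The profile then solves \eqref{LS} with the true $\Gamma$. Since $p_+\le p^\flat\le p_++j^2\tau_+$, the volume $w_0^\flat$ is bounded below. Along a sequence $\alpha\to0$ we thus have $U^\flat\to U_-$ and $w_0^\flat\to(1-\chi)\tau_-$, for some $U_-$ and $\chi\in[0,1)$. The state $U_-$ satisfies \eqref{RH1}, $\theta_-<\theta^*$, and
\[
\begin{gathered}
(1-\chi)\tau_-p_-^{1/\gamma}=\tau_+p_+^{1/\gamma},\\
e_--e_++\chi p_-\tau_-\Big(\frac1{\gamma_\infty-1}-\frac1{\gamma-1}\Big)=\frac12(p_-+p_+)(\tau_+-\tau_-).
\end{gathered}
\]
If $\chi=0$, then $U_-$ satisfies the polytropic jump conditions with $S_-=S_+$, so $U_-=U_+$. The inequality in \eqref{RHmix} then contradicts \eqref{super} in the limit. Hence $\chi>0$, and \eqref{RH2} fails.

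In both cases $\alpha w_1^\flat=\tau^\flat-(1-\alpha)w_0^\flat\to\chi\tau_->0$ and $m_0\to1$, which gives the limits of the two densities. Since $V_1^\flat\le C/\alpha$, phase $1$ contributes $O(\alpha|\ln\alpha|)$ to \eqref{Pi}. The contribution of phase $0$ tends to $j(S_*-S_+)$.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec3}

Fix one of the profiles of Lemma \ref{lemseq}, a number $\delta\in(0,1)$ and a large time $N$, and put $L=\delta N$. We first remove the hot layers far from the path of the shock. It suffices to change the masses. Let $m^0(\beta)$ and $w^\flat(\beta)$ be the affine functions with values $m_i$ and $w_i^\flat$ at $\beta=i$, and set
\begin{equation}\label{mass}
m(a,\beta)=\begin{cases}
w^\flat(\beta)/\tau^\flat,& a\le-2L,\\
m^0(\beta),&-L\le a\le jN+L,\\
1,&a\ge jN+2L .
\end{cases}
\end{equation}
In the two gaps we take convex combinations, using a fixed smooth cutoff dilated by $L$. Then $\av m=1$ for every measure $\varpi$ with $\av\beta=\alpha$. For $L\ge1$, the bounds on $m$, $1/m$ and their derivatives depend only on the profile. With these masses, all layers have the same density $m/w$ at $a=-\infty$, and likewise at $a=+\infty$.

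Write $Y=(w_0,w_1,p_0,p_1)$. The first proposition says that the profile survives this change.

\begin{proposition}\label{prop1}
Let $s\ge2$ be an integer. There is $c>0$ such that, for all large $N$, system \eqref{LS} with the measure $\varpi_\alpha$ and the masses \eqref{mass} has a solution on $[-2,N]\times\bbr$ with
\[
\|(u-\hat u,\ u_a-\hat u_a,\ Y-\hat Y)\|_{H^s([-2,N]\times\bbr)}\le e^{-cN}.
\]
\end{proposition}

The second turns this solution into a solution of \eqref{NS}. For a transverse label $b\in\bbt$, let $i(b)=1$ if $b\in[0,\alpha]$ and $i(b)=0$ otherwise. Set
\[
\hat U(t,a,b)=\Big(\frac{m(a,i(b))}{\hat w_{i(b)}},\ \hat u\,\mathbf e_1,\ \hat p_{i(b)}\Big),
\]
and define $\hat X(t,a)$ by $\hat X_t=\hat u$, $\hat X_a=\av{\hat w}$ and $\hat X(0,0)=0$.

\begin{proposition}\label{prop2}
There is a constant $C_*$, depending only on the profile, with the following property. For each $\delta$ and all large $N$ there are $\ell_0>0$ and a smooth function $\beta:\bbt\to[0,1]$, equal to $i(b)$ outside a set of measure at most $1/N$, such that for $0<\ell\le\ell_0$ and $0\le\kappa\le\ell^4$, system \eqref{NS} with $\eps=1$ has a classical solution on $[0,N]$. This solution is independent of $x_3$, is $\ell$-periodic in $x_2$, has $v_3=0$, and tends to $U^\flat$ and $U_+$ at $x_1=-\infty$ and $+\infty$. Its particle paths are given by diffeomorphisms $X(t,\cdot):\bbr\times\bbt\to\bbr\times(\bbr/\ell\mathbb Z)$ under which $\rho\,dx_1dx_2=\ell\,m(a,\beta(b))\,da\,db$, and
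\begin{enumerate}
\item[(a)] $C_*^{-1}\le\rho,\theta\le C_*$ and $|\bv|\le C_*$;
\item[(b)] $\|(U\circ X-\hat U)(t)\|_{L^2(\bbr\times\bbt)}\le1$ for $0\le t\le N$;
\item[(c)] $X_1$ is increasing in $a$, and $|X_1-\hat X|\le1$ for $|a|\le(j+2)N$;
\item[(d)] $\big|\ell^{-1}\int_0^N\!\int_{\bbr\times(\bbr/\ell\mathbb Z)}\mathcal E\,dx\,dt-N\Pi\big|\le1$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of the theorems]
Keep the profile and $\delta$ fixed at first. Let $N=T/\eps$, choose $\ell\le\ell_0$ with $1/(\eps\ell)\in\mathbb N$, and put $\kappa_*=\eps\ell^4$. Apply Proposition \ref{prop2} with conductivity $\kappa/\eps$, and replace $(t,x)$ by $(t/\eps,x/\eps)$. This gives a solution of \eqref{NS} on $[0,T]\times\Omega$. Its total entropy production is $T\Pi+O(\eps)$ by (d). For integrals over $\Omega$ of functions of the solution and of $x_1$, the volume element is $\eps(m/\rho)\,da\,db$.

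By (c) and the exponential convergence of the profile, the particle with label $a$, $|\eps a|\le(j+2)T$, is at time $t$ within $O(\eps)$ of
\[
x_1=u^\flat t+\tau^\flat\eps a\quad\text{if }\eps a\le jt,\qquad x_1=u_+t+\tau_+\eps a\quad\text{if }\eps a\ge jt .
\]
Both expressions equal $\Lambda t$ at $\eps a=jt$. By (a) and (b), the solution is described as follows, up to errors which tend to zero in every $L^q$, $2\le q<\infty$, uniformly in $t$ and $\kappa$. The velocity and pressure are those of $U^\flat$ for $\eps a<jt$ and those of $U_+$ for $\eps a>jt$. For the density there are five zones.
\begin{enumerate}
\item For $\eps a<-2\delta T$ it equals $1/\tau^\flat$.
\item For $-2\delta T<\eps a<0$ it obeys the bounds (a). The volume of this zone tends to $2\delta T\tau^\flat$.
\item For $0<\eps a<jt$, that is, for $u^\flat t<x_1<\Lambda t$, it equals $m_1/w_1^\flat$ on the fraction $\alpha w_1^\flat/\tau^\flat$ of each transverse period, and $m_0/w_0^\flat$ on the rest.
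\item For $jt<\eps a<(j+2\delta)T$ it is within $2\alpha\rho_+$ of $\rho_+$, except on the fraction $\alpha$ of the volume, where it lies in $(0,\rho_+]$.
\item For $\eps a>(j+2\delta)T$ it equals $\rho_+$.
\end{enumerate}
The transverse period tends to zero, so (3) also determines the weak limit of $\Psi(\rho)$ in that zone.

Now take the $n$-th profile of Lemma \ref{lemseq}. Its constant $C_*$ does not depend on $\delta$. We can therefore choose $\delta_n$ so that zone (2) contributes at most $1/n$ to all the $L^q$ norms in the theorems with $2\le q\le n$. Zone (4) contributes $O(\alpha^{1/q})$. This holds for $\rho S$ too, because $\rho S$ is bounded for $0<\rho\le2\rho_+$ and $p=p_+$. At $t=0$ zone (3) is empty. By \eqref{lims}, statements (i)--(iii) hold in the iterated limit $\eps\to0$, $n\to\infty$. In particular, the left side of \eqref{gap} tends to
\[
j\tau_-t\Big[\chi\rho_-^2+(1-\chi)\Big(\frac{\chi\rho_-}{1-\chi}\Big)^2\Big]=\frac{\chi}{1-\chi}\,\rho_-jt .
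\]
For Theorem \ref{thm2} the norms are local, because $U^\flat$ only converges to $U_-$.

It remains to pass to a diagonal family. Fix a countable dense family of test functions for the weak limits. Choose $\eps_n\downarrow0$ so that for $\eps\le\eps_n$ the $n$-th construction is defined, its constant satisfies $C_*\le|\ln\eps|$, and its errors are at most $1/n$ for $2\le q\le n$ and for the first $n$ test functions. Using the $n$-th construction for $\eps_{n+1}<\eps\le\eps_n$ completes the proof.
\end{proof}

\section{Proof of Proposition \ref{prop1}}\label{sec4}

Write the two-phase system as
\[
u_t=\partial_a\sigma(Y,u_a,m),\qquad Y_t=F(Y,u_a,m).
\]
Its linearization at a given background, with sources $\mathfrak f=(f,g,h)$, is
\begin{equation}\label{lin}
u_t-(Au_a+BY)_a=f_a+g,\qquad Y_t-Ku_a-DY=h,
\end{equation}
where $A=\sigma_{u_a}>0$, $B=\sigma_Y$, $K=F_{u_a}$ and $D=F_Y$. We abbreviate \eqref{lin} as $\cL W=\mathfrak f$, with $W=(u,Y)$. For $I=[-2,N]$ and $0<\eta<1$, put
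\[
\|W\|_\eta=\|e^{-\eta t}(u,u_a,Y)\|_{H^s(I\times\bbr)},\qquad\|\mathfrak f\|_\eta=\|e^{-\eta t}(f,g,h)\|_{H^s(I\times\bbr)} .
\]
A \emph{uniform right inverse} is a linear map $\mathfrak f\mapsto W$ which solves \eqref{lin} on $I\times\bbr$ and satisfies $\|W\|_\eta\le C_\eta\|\mathfrak f\|_\eta$, with $C_\eta$ independent of $N$. No initial condition is imposed. We always extend the sources to functions supported in $-3\le t\le N+1$, at the cost of a fixed factor in the norm.

\subsection{The end states}
Let $\cL_+$ and $\cL_-$ be the linearizations at the rest states ahead of and behind the profile, with the masses \eqref{mass}.

\begin{lemma}\label{lemrest}
For every $\eta\in(0,1)$, the operators $\cL_\pm$ have uniform right inverses.
\end{lemma}

\begin{proof}
Let the rest state be $(w_i,\bar p)$, and write the perturbation as $Y=(\tilde w,\tilde p)$. Variations of the coefficients in \eqref{clos} do not contribute at a rest state. The linearized $d$ and $\sigma$ are therefore given by \eqref{clos} with frozen coefficients and with $\tilde p$ in place of $p$. The homogeneous equations are
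\[
u_t=\sigma_a,\qquad\tilde p_t=-\Gamma\bar pd,\qquad\tilde w_t=wd .
\]
By \eqref{work},
\begin{equation}\label{energy}
\frac12\partial_t\Big\langle\frac{w\tilde p^2}{\Gamma\bar p}\Big\rangle+Q(d,d)=\sigma u_a=(\sigma u)_a-\frac12\partial_tu^2,
\end{equation}
and $Q(d,d)\ge c(|d|^2+u_a^2)$.

Solve \eqref{lin} by the Galerkin method with zero data at $t=-3$. Include the sources in \eqref{energy}, multiply by $e^{-2\eta t}$ and integrate. This bounds $e^{-\eta t}(u,u_a,\tilde p,d)$ in $L^2$ by $C_\eta\|e^{-\eta t}\mathfrak f\|_{L^2}$. The equation for $\tilde w$ then gives the same bound for $e^{-\eta t}\tilde w$. The coefficients do not depend on $t$. An $a$-derivative of $W$ solves \eqref{lin} with additional sources $A_au_a+B_aY$ in $f$ and $K_au_a+D_aY$ in $h$, which have already been estimated. Induction, justified by difference quotients, gives the $H^s$ bound.
\end{proof}

\subsection{The profile}
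Let $\cL_0$ be the linearization at $(\hat u,\hat Y)$ with the constant masses $m_0,m_1$. We use the following form of Palmer's theorem \cite{Pa}; see \cite[Section 3]{Sa}. Suppose that a continuous matrix function $\mathbb A(y)$ has limits $\mathbb A(\pm\infty)$ with no purely imaginary eigenvalues. Then $\partial_y-\mathbb A:H^1(\bbr)\to L^2(\bbr)$ is Fredholm, and its index is zero if the two limits have unstable subspaces of the same dimension.

\begin{lemma}\label{lemprof}
For all $\eta\in(0,1)$ outside a countable set, $\cL_0$ has a uniform right inverse.
\end{lemma}

\begin{proof}
In the variables $(t,y)$ the coefficients depend only on $y$, and $\partial_a=-\partial_y$. Multiply by $e^{-\eta t}$ and take the Fourier transform in $t$. With $T_z=z+j\partial_y$ and $\Sigma=Au_a+BY+f$, system \eqref{lin} becomes
\begin{equation}\label{res}
T_zu=\Sigma_a+g,\qquad u_a=A^{-1}(\Sigma-BY-f),\qquad T_zY=Ku_a+DY+h,
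\end{equation}
where $\operatorname{Re}z=\eta$. This is a first-order system for $(u,\Sigma,Y)\in H^1(\bbr;\mathbb C^6)$, with operator $\partial_y-\mathbb A(y,z)$ affine in $z$. Its right side is an invertible linear function of $(f,g,h)$.

\emph{Step 1: the Fredholm property.} At a rest state with constant masses, \eqref{energy} excludes exponentially growing Fourier modes. The corresponding constant matrix thus has no imaginary eigenvalue when $\operatorname{Re}z>0$. The two end states are joined by a path of rest states, so their unstable dimensions agree. Hence \eqref{res} is Fredholm of index zero for $\operatorname{Re}z>0$.

\emph{Step 2: high frequencies.} Fix $\eta>0$. We claim that for $\operatorname{Re}z=\eta$ and $|z|$ large, every $H^1$ solution satisfies, in $L^2(\bbr)$ norms,
\begin{equation}\label{resest}
\|(u,u_a,Y)\|\le C_\eta\|(f,g,h)\| .
\end{equation}
By the Lax-Milgram theorem, the equation $T_zu^1-(Au^1_a)_a=f_a+g$ has a solution with $\|u^1\|_{H^1}\le C_\eta\|(f,g)\|$. Subtracting it, we may assume $f=g=0$. Then
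\begin{equation}\label{transp}
T_zY=(D-KA^{-1}B)Y+KA^{-1}\Sigma+h .
\end{equation}
At a rest state, the matrix $D-KA^{-1}B$ governs the evolution of $Y$ when the stress perturbation is held at zero. By the first equality in \eqref{energy}, $\tilde p$ then stays bounded and $\tilde w$ grows at most linearly. So the limits of this matrix at $y=\pm\infty$ have no eigenvalue with positive real part. The propagator of $jY'=(D-KA^{-1}B-\eta)Y$ from $y'$ to $y\ge y'$ is therefore bounded by $Ce^{-c(y-y')}$. The imaginary part of $z$ contributes only a factor of modulus one, and we obtain
\begin{equation}\label{Yest}
\|Y\|\le C(\|\Sigma\|+\|h\|).
\end{equation}
Next, $T_zu_a=\Sigma_{aa}$ gives $T_z(A^{-1}\Sigma)-\Sigma_{aa}=T_z(A^{-1}BY)$. In view of \eqref{transp},
\[
zA^{-1}\Sigma-\Sigma_{aa}=O(|\Sigma|+|\Sigma_a|+|Y|+|h|).
\]
Multiply by $\bar\Sigma$ and integrate. Since $\operatorname{Re}z>0$,
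\[
|z|\|\Sigma\|^2+\|\Sigma_a\|^2\le C(\|\Sigma\|+\|\Sigma_a\|+\|Y\|+\|h\|)\|\Sigma\| .
\]
For large $|z|$ this yields $\|\Sigma\|\le C|z|^{-1}(\|Y\|+\|h\|)$. Together with \eqref{Yest}, it bounds $Y$, $\Sigma$ and $u_a$ by $C\|h\|$. Finally, the first equation of \eqref{res} gives $\eta\|u\|^2\le\|\Sigma\|\|u_a\|$, and \eqref{resest} follows.

\emph{Step 3: conclusion.} By Steps 1 and 2, \eqref{res} is invertible for some $z$ with $\operatorname{Re}z>0$. By the analytic Fredholm theorem it is invertible outside a discrete subset of that half-plane. Let $\eta$ differ from the real parts of all points of this subset. The inverse is continuous along $\operatorname{Re}z=\eta$, so by Step 2 the bound \eqref{resest} holds on the whole line. Plancherel's theorem gives a unique solution on $\bbr^2$ with
\[
\|e^{-\eta t}(u,u_a,Y)\|_{L^2}\le C_\eta\|e^{-\eta t}\mathfrak f\|_{L^2}.
\]
Derivatives are estimated as in Lemma \ref{lemrest}, now in the variables $(t,y)$.
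\end{proof}

\subsection{Gluing and the nonlinear problem}
Let $\cL$ be the linearization at $(\hat u,\hat Y)$ with the masses \eqref{mass}. On $I\times\bbr$ we have $m=m^0$ wherever $|y|\le L-2j$. Since $\sigma$ and $F$ do not depend on $m$ at a rest state, the profile solves the system with the masses \eqref{mass} up to an error $\mathfrak f_0$ which is supported in $|y|\ge L-2j$ and decays exponentially in $|y|$, with all derivatives. Hence, for large $N$,
\begin{equation}\label{resid}
\|\mathfrak f_0\|_\eta\le e^{-c_1N},
\end{equation}
where $c_1>0$ depends on $\delta$ but not on $\eta$. Fix $\eta<c_1/3$ as in Lemma \ref{lemprof}, and let $\mathcal R_0,\mathcal R_\pm$ be the right inverses of $\cL_0,\cL_\pm$.

Choose smooth functions of $y/L$ with $\phi_0+\phi_++\phi_-=1$, where $\phi_0$ is supported in $|y|\le\frac35L$ and $\phi_\pm$ in $\mp y\ge\frac25L$. Choose further functions $\psi_\iota$ of $y/L$, equal to $1$ on the support of $\phi_\iota$, with $\psi_0$ supported in $|y|\le\frac45L$ and $\psi_\pm$ in $\mp y\ge\frac15L$. Set
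\[
\mathcal R\mathfrak f=\sum_{\iota\in\{0,+,-\}}\psi_\iota\mathcal R_\iota(\phi_\iota\mathfrak f).
\]
On the support of $\psi_0$ we have $\cL=\cL_0$. On the support of $\psi_\pm$, the coefficients of $\cL$ and $\cL_\pm$ differ by $O(e^{-cL})$, with all derivatives. Commuting a cutoff $\psi$ through \eqref{lin} produces the sources
\[
f=-A\psi_au,\qquad g=\psi_tu-\psi_a(Au_a+BY),\qquad h=\psi_tY-K\psi_au,
\]
whose norm is at most $CL^{-1}\|W\|_\eta$. Thus $\cL\mathcal R\mathfrak f=\mathfrak f+\mathcal K\mathfrak f$, where $\mathcal K$ is a linear operator on triples with norm at most $C_\eta/L$. For large $N$, $\mathcal R(1+\mathcal K)^{-1}$ is a uniform right inverse of $\cL$.

The equation for $W=(u-\hat u,Y-\hat Y)$ is $\cL W=-\mathfrak f_0+\mathcal N(W)$. Here $\mathcal N$ consists of the quadratic Taylor remainders of $\sigma$ and $F$, which involve only $Y$ and $u_a$. The space $H^s(I\times\bbr)$ is an algebra with constants independent of $N$, and the unweighted norm of $W$ is at most $Ce^{\eta N}\|W\|_\eta$. So, as long as these unweighted norms are small,
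\[
\|\mathcal N(W)-\mathcal N(W')\|_\eta\le Ce^{\eta N}(\|W\|_\eta+\|W'\|_\eta)\|W-W'\|_\eta .
\]
By \eqref{resid} and the choice of $\eta$, the map $W\mapsto\mathcal R(1+\mathcal K)^{-1}(-\mathfrak f_0+\mathcal N(W))$ is a contraction on a ball of radius $C_\eta e^{-c_1N}$ when $N$ is large. Its fixed point has unweighted norm at most $e^{-c_1N/2}$. This proves Proposition \ref{prop1}. \qed

\section{Proof of Proposition \ref{prop2}}\label{sec5}

We insert smooth transitions between the two phases and then give the layers a positive thickness. Each step uses only finitely many derivatives of the preceding solution, so we apply Proposition \ref{prop1} with $s$ as large as is needed.

\subsection{A perturbation lemma}
Let $\mathcal O=\bbr$ or $\bbr\times\bbt$. Let $\cD$ be a first-order differential operator on $\mathcal O$ with constant coefficients, and let $\cD^*$ be its formal adjoint. Consider
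\begin{equation}\label{abs}
M(x)\mathbf u_t+\cD^*\mathcal S(x,W)=\mathcal G(x,W),\qquad Y_t=\mathcal F(x,W),\qquad W=(\mathbf u,\cD\mathbf u,Y),
\end{equation}
where $M>0$ is a scalar, $\mathbf u$ takes values in $\bbr^n$, and $Y$ takes values in a Hilbert space.

\begin{lemma}\label{lempert}
Let $s\ge2$. Suppose that $\bar W=(\bar{\mathbf u},\cD\bar{\mathbf u},\bar Y)$ satisfies the two equations \eqref{abs} on $[t_0,N]\times\mathcal O$ with errors $\cD^*f+g$ and $h$. Assume that there is $C_0$ such that:
\begin{enumerate}
\item[(i)] $M$, $1/M$ and $\bar W$ are bounded by $C_0$ in $C^{s+2}$;
\item[(ii)] $\mathcal S,\mathcal G,\mathcal F$ are bounded by $C_0$ in $C^{s+3}$ on the $C_0^{-1}$-neighborhood of the graph of $\bar W$;
\item[(iii)] the derivative $A$ of $\mathcal S$ with respect to $\cD\mathbf u$ at $\bar W$ satisfies, for all $t$ and all $\varphi\in H^1(\mathcal O)$,
\[
\int_{\mathcal O}A\cD\varphi\cdot\cD\varphi\ge C_0^{-1}\|\cD\varphi\|_{L^2}^2 .
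\]
\end{enumerate}
If $\|(f,g,h)\|_{H^s}\le c$, then there is $W$, equal to $\bar W$ at $t_0$, which solves \eqref{abs} on $[t_0+1,N]$ and satisfies
\[
\|W-\bar W\|_{H^s([t_0,N]\times\mathcal O)}\le C\|(f,g,h)\|_{H^s}.
\]
The constants depend only on $C_0$, $s$, $n$ and $N-t_0$, and not on $\cD$. If $h=0$, the second equation holds on all of $[t_0,N]$.
\end{lemma}

\begin{proof}
Consider first the linearized system for $\tilde W=(\tilde{\mathbf u},\cD\tilde{\mathbf u},\tilde Y)$, with sources $(\cD^*f+g,h)$ and solution vanishing for $t\le t_0$. Test it with $(\tilde{\mathbf u},\tilde Y)$. Apart from the coercive term, $\cD\tilde{\mathbf u}$ occurs at most once in each product. The Galerkin method and Gronwall's inequality give a unique solution with $\|\tilde W\|_{L^2}\le C\|(f,g,h)\|_{L^2}$.

Apply a space-time derivative of order at most $s$. It commutes with $\cD$ and $\cD^*$. Its commutators with the linearizations of $\mathcal S,\mathcal G,\mathcal F$ are sources of the types $f,g,h$, and involve lower derivatives of $\tilde W$. Its commutator with $M\partial_t$ involves derivatives of $\tilde{\mathbf u}$ of at most the same total order, with fewer space derivatives. We argue by induction on the total order and, for each total order, on the number of space derivatives. Difference quotients justify this and give $\|\tilde W\|_{H^s}\le C\|(f,g,h)\|_{H^s}$.

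Let $\vartheta(t)$ be smooth, zero near $t_0$ and equal to $1$ for $t\ge t_0+1$. We require $\bar W+\tilde W$ to satisfy \eqref{abs} with the errors of $\bar W$ multiplied by $1-\vartheta$. Then $\tilde W$ must solve the linearized system with sources $-\vartheta(f,g,h)$ plus the quadratic Taylor remainders of $\mathcal S,\mathcal G,\mathcal F$. Since $H^s$ is an algebra in dimension at most three, the contraction principle applies among $H^s$ functions vanishing for $t\le t_0$.
\end{proof}

\subsection{The intermediate layers}
Let $\xi$ and $P$ belong to the solution of Proposition \ref{prop1}. At $t=-2$, extend $(w,p)$ to $\beta\in[0,1]$ by affine interpolation. For each $(a,\beta)$, solve the last two equations of \eqref{LS} with $\nu d=p-P+2\mu\xi$. For $\beta=0,1$ this reproduces the two phases. The next lemma is needed for the uniform bound \eqref{logb}.

\begin{lemma}\label{lemint}
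For large $N$ these solutions exist on $[-2,N]$. Their specific volume $\zeta=w/m$ and temperature $\theta$ lie between positive constants depending only on the profile.
\end{lemma}

\begin{proof}
The initial values lie in a fixed compact set. Let $\bar p(t)=p_+$ for $t<a/j$ and $\bar p(t)=p^\flat$ afterwards, and put $\varphi=|\xi|+|P-\bar p|$. By Proposition \ref{prop1}, for large $N$,
\begin{equation}\label{forc}
\varphi(t)\le Ce^{-c|t-a/j|}+N^{-3},
\end{equation}
with constants depending only on the profile. We have $\zeta_t=\zeta d$, and direct substitution gives
\begin{equation}\label{eeq}
e_t=\zeta\big[4\mu\xi^2-(2\mu\xi+P)d\big]=\zeta\Big[4\mu\Big(1-\frac\mu\nu\Big)\xi^2+\frac{P(P-p)}\nu-\frac{2\mu}{\nu}\xi p\Big].
\end{equation}

The entropy of each layer is nondecreasing. When $\theta$ is small this gives $p\le C\theta^{\gamma/(\gamma-1)}$, and hence $p\le C\mu$ and $p\le p_+/2$. The middle term on the right of \eqref{eeq} is negative only if $0<P<p$. In that case $\varphi\ge p_+/2$, and the term is at least $-\zeta p^2/\nu\ge-C\theta$. Thus $(\ln\theta)_t\ge-C\varphi$ whenever $\theta$ is small. By \eqref{forc}, $\theta\ge c$.

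Let $H=e+\bar p\zeta$; its jump at $t=a/j$ changes it by a bounded factor. Since $c\le\mu\le CH^\omega$ and $\varphi\le C$, we have $\zeta|d|\le C(H/\mu+\zeta\varphi)$. From \eqref{eeq} and $\nu\zeta_t=R\theta+(2\mu\xi-P)\zeta$ we obtain
\begin{equation}\label{Heq}
H_t\le C\varphi(H+\zeta H^\omega),\qquad\zeta_t\le CH^{1-\omega}+C\varphi\zeta .
\end{equation}
As $\zeta\le CH$, the first inequality keeps $H$ bounded while $\int\varphi\,dt$ is small. By \eqref{forc} this is so up to the time $t_1=\max(-2,a/j-C_1)$, for a fixed large $C_1$. If $t_1<N$, then $\int_{t_1}^N(1+t-t_1)\varphi\,dt\le C$, and the second inequality gives
\[
\zeta(t)\le C(1+t-t_1)\sup_{[t_1,t]}H^{1-\omega}.
\]
If $\omega<1$, insert this in $(H^{1-\omega})_t\le C\varphi(H^{1-\omega}+\zeta)$ and apply Gronwall's inequality. If $\omega=1$, insert it in $(\ln H)_t\le C\varphi(1+\zeta)$. In both cases $H\le C$, which bounds $\theta$ and $\zeta$ above. The lower bound for the entropy now bounds $\zeta$ below.
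\end{proof}

We have obtained a solution of \eqref{LS} for the measure $\varpi_\alpha$, defined for all $\beta$. Regard $Y=(w,p)$ as taking values in the algebra $H^s([0,1];\bbr^2)$. Its end states $(w^\flat(\beta),p^\flat)$ and $(\tau_+,p_+)$ are rest states. Differentiation of the ordinary differential equations and Gronwall's inequality show that its differences from them belong to $H^s$ on $a<0$ and $a>0$, respectively. From now on $N$ is fixed, and constants may depend on it.

Let $\beta(b)$ be a mollification of $i(b)$ on a scale $\varrho$, and let $\varpi$ be the image of $db$ under $\beta$. Then $\av\beta=\alpha$, and $\varpi-\varpi_\alpha$ has total variation $O(\varrho)$. The functions $\sigma$ and $F$ for the two measures agree at rest states. Our solution therefore satisfies the system for $\varpi$ with errors $O(\varrho)$ in $H^s$. Apply Lemma \ref{lempert} with $\mathbf u=u$, $\cD=\partial_a$, $M=1$ and $\mathcal S=\sigma$. Its hypotheses hold uniformly in $\varpi$, the coercivity by Lemma \ref{lemQ}. For small $\varrho$ we obtain a solution of \eqref{LS} with the measure $\varpi$ on $[-1,N]$, within $O(\varrho)$ of the previous one.

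After substituting $\beta=\beta(b)$, we regard $m,w,p$ as functions of $(a,b)\in\bbr\times\bbt$, and $\av\cdot$ as the mean in $b$. By \eqref{mass}, the limits of $\rho=m/w$ and of $\theta$ at $a=\pm\infty$ do not depend on $b$.

\subsection{Layers of positive thickness}
Let $\nabla_\ell=(\partial_a,\ell^{-1}\partial_b)$, and let $\div_\ell$ be the corresponding divergence. For a plane flow with particle paths $X(t,a,b)$, put $\bF=\nabla_\ell X$ and $J=\det\bF$. Then $\rho=m/J$ and $\nabla_x\bv=(\nabla_\ell\bv)\bF^{-1}$. With $\mathbf T=\mathbb S-p\mathbb I$, system \eqref{NS} becomes
\begin{equation}\label{Lag}
\begin{cases}
\bF_t=\nabla_\ell\bv,\\
m\bv_t=\div_\ell(\mathbf T\operatorname{cof}\bF),\\
me_t=J\,\mathbf T:\nabla_x\bv+\kappa\div_\ell\big(c_v^{-1}kJ\,\bF^{-1}\bF^{-\top}\nabla_\ell e\big).
\end{cases}
\end{equation}
This has the form \eqref{abs}, with nonlinear functions independent of $\ell$ and $\kappa$, if we set
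\[
\mathbf u=(\bv,e),\qquad\cD\mathbf u=(\nabla_\ell\bv,\sqrt\kappa\,\nabla_\ell e),\qquad Y=\bF,\qquad M=m .
\]

From the solution of the layer system, define $\bar X_1(t,a)$ by $\partial_t\bar X_1=u$, $\partial_a\bar X_1=\tau$ and $\bar X_1(0,0)=0$. Let
\[
\bar X=(\bar X_1,\ell Z),\qquad Z=\frac1\tau\int_0^bw\,db',\qquad\bar\bv=\bar X_t,\qquad\bar e=e(\theta).
\]
Since $Z_b>0$ and $Z-b$ is periodic, $\bar X(t,\cdot)$ is a diffeomorphism onto $\bbr\times(\bbr/\ell\mathbb Z)$. With $n=(Z_{ta}-(d-\xi)Z_a)/\tau$, we have
\[
\bar\bF=\begin{pmatrix}\tau&0\\\ell Z_a&Z_b\end{pmatrix},\qquad\bar J=w,\qquad\nabla_x\bar\bv=\begin{pmatrix}\xi&0\\\ell n&d-\xi\end{pmatrix}.
\]
Write $T_{11}=-p+2\mu\xi+\lambda d$. By \eqref{clos}, $T_{22}=-P$, and therefore
\[
\bar{\mathbf T}\operatorname{cof}\bar\bF=\begin{pmatrix}T_{11}Z_b&\ell(\mu n\tau-T_{11}Z_a)\\\ell\mu nZ_b&-P\tau-\ell^2\mu nZ_a\end{pmatrix}.
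\]

We now compute the errors in \eqref{Lag}. The first equation is exact. The error in the first component of the momentum equation is
\[
\mathfrak r=mu_t-(T_{11}Z_b)_a-(\mu n\tau-T_{11}Z_a)_b .
\]
It is independent of $\ell$, and its mean in $b$ is $u_t-\sigma_a=0$. Hence $\mathfrak r=\ell^{-1}\partial_b(\ell\int_0^b\mathfrak r\,db')$ has the form $\cD^*f$ with $f=O(\ell)$. Since $P\tau$ does not depend on $b$, the error in the second component is
\[
\ell\big[mZ_{tt}-(\mu nZ_b)_a+(\mu nZ_a)_b\big]=O(\ell).
\]
In the last equation, $\bar J\,\bar{\mathbf T}:\nabla_x\bar\bv=w(\Phi-pd+\ell^2\mu n^2)$, which leaves an error $O(\ell^2)$. The conduction term has the form $\cD^*f$ with $f=O(\sqrt\kappa/\ell)$, and this is $O(\ell)$ for $\kappa\le\ell^4$. All these estimates hold in $H^s$, because at $a=\pm\infty$ the layered solution is at rest and has a temperature independent of $b$.

Hypotheses (i) and (ii) of Lemma \ref{lempert} hold uniformly for $\ell\le1$ and $\kappa\le\ell^4$. In (iii), the matrix $A$ is block diagonal and its thermal block is positive definite. For the viscous block, change variables by $\bar X$. For plane vector fields $\varphi$ on $\bbr\times(\bbr/\ell\mathbb Z)$,
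\[
\begin{gathered}
2\mu|\mathbb D(\varphi)|^2+\lambda(\div\varphi)^2\ge\tfrac23\mu|\mathbb D(\varphi)|^2,\\
2\int|\mathbb D(\varphi)|^2=\int|\nabla\varphi|^2+\int(\div\varphi)^2 .
\end{gathered}
\]
Since $\bar\bF$ and its inverse are bounded, (iii) holds with a constant independent of $\ell$.

Lemma \ref{lempert} now gives, for small $\ell$, a solution of \eqref{Lag} on $[0,N]$ with $\|W-\bar W\|_{H^s}\le C\ell$. The equation for $\bF$ holds from $t=-1$ on, so $\bF=\nabla_\ell X$, where $X=\bar X+\int_{-1}^t(\bv-\bar\bv)\,dt'$. Each map $X(t,\cdot)$ is a proper local diffeomorphism at bounded distance from $\bar X(t,\cdot)$ and homotopic to it. It is therefore a covering of degree one, that is, a diffeomorphism. We thus have a classical solution of \eqref{NS} with the required end states.

It remains to verify (a)--(d). Choose first $\varrho$ and then $\ell_0$ sufficiently small in terms of $N$. The last two corrections are small in $L^\infty$, so (a) follows from Lemma \ref{lemint} and Proposition \ref{prop1}, with $C_*$ depending only on the profile.

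For (b), the labels with $\beta(b)\ne i(b)$ form a set of measure $O(\varrho)$ and contribute $O(\varrho^{1/2})$. The other labels contribute $O(\varrho+\ell)$ in addition to the exponentially small error of Proposition \ref{prop1}. Property (c) follows by integrating the bounds for $u-\hat u$ and $\tau-\av{\hat w}$, and from $\bF_{11}>0$.

Finally, $J\mathcal E$ is a quadratic form in $\cD\mathbf u$ with coefficients that are smooth in $(\bF,e)$. As $\ell\to0$ and then $\varrho\to0$, the normalized integral in (d) tends to $\int_0^N\!\int_\bbr\av{w\Phi/\theta}\,da\,dt$, evaluated on the solution of Proposition \ref{prop1}. This differs from $N\Pi$ by an exponentially small amount, and (d) follows. This proves Proposition \ref{prop2}. \qed

\end{document}
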